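# Random dissections converge to the Brownian tree: a short proof under finite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curien, Haas and Kortchemski proved that critical Boltzmann dissections of the $n$-gon, rescaled by $n^{-1/2}$, converge to an explicit multiple of the Brownian continuum random tree when the face weights have an exponential moment. We give a short proof that compares the graph distance directly with a random walk excursion. It uses no scaling limit of trees, no algorithm for geodesics and no large deviations. It needs only finite variance, which confirms a prediction of those authors.

## 1. Introduction

A *dissection* of a convex $n$-gon is the graph formed by its sides and a set of non-crossing diagonals. Let $\mu$ be a probability measure on $\{0,2,3,\dots\}$ with mean $1$ and variance $\sigma^2$. Necessarily $\mu_0>0$ and $\sigma>0$. The *Boltzmann dissection* $\mathcal D_n$ is chosen with probability proportional to
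$$\prod_{F\text{ inner face}}\mu_{\deg (F)-1}.$$
We consider only those $n$ for which the total weight is positive. Put $N=n-1$, label the vertices $0,1,\dots,N$ in cyclic order, and write $d$ for the graph distance.

For a function $f$ on an interval of reals or of integers, set
$$d_f(s,t)=f(s)+f(t)-2\min_{[s\wedge t,\,s\vee t]}f .$$
Let $\mathbf e$ be the normalized Brownian excursion. The Brownian tree $\mathcal T_{\mathbf e}$ is the quotient of $[0,1]$ by the pseudometric $d_{\mathbf e}$. Finally, put
$$\nu=\mu_0+\mu_2+\mu_4+\cdots,\qquad 
\gamma=\frac14\Big(\sigma^2+\frac{\mu_0\nu}{2\nu-\mu_0}\Big),\qquad 
c(\mu)=\frac{2\gamma}{\sigma\sqrt{\mu_0}} .$$

**Theorem.** *If $\sigma^2<\infty$, then*
$$n^{-1/2}\cdot\mathcal D_n\ \xrightarrow[n\to\infty]{(d)}\ c(\mu)\cdot\mathcal T_{\mathbf e}$$
*for the Gromov–Hausdorff topology. More precisely, the dissections can be coupled with $\mathbf e$ so that*
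$$\sup_{s,t\in[0,1]}\Big|n^{-1/2}d(\lfloor Ns\rfloor,\lfloor Nt\rfloor)-c(\mu)\,d_{\mathbf e}(s,t)\Big|\longrightarrow0\quad\text{in probability.}\tag{1}$$

### Previous results

Curien, Haas and Kortchemski [3, Theorem 1] proved the Gromov–Hausdorff convergence, with this constant, when $\sum_k e^{\lambda k}\mu_k<\infty$ for some $\lambda>0$. They predicted that finite variance suffices [3, §5.3]. Their proof has four main ingredients:

1. the convergence to $\mathcal T_{\mathbf e}$ of Galton–Watson trees conditioned on their number of leaves [7, 12];
2. a five-case algorithm, with deferred decisions, that constructs geodesics;
3. large deviations for Markov additive processes [5];
4. a re-rooting and sampling argument that handles pairs of vertices.

I know of no other proof of their theorem, and of no proof of the finite variance case. Among related models, Brownian tree limits are known for outerplanar maps under exponential moment conditions [2, 14], and for looptrees in the whole Gaussian domain of attraction [9]. Both models decompose at cut vertices, which dissections do not have.

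### What is new

The proof below needs none of the four ingredients. The first is replaced by the classical invariance principle for random walk excursions, and the second by the one-line formula (5). The third is replaced by a weak law of large numbers, and the fourth by a deterministic inequality. The extension to finite variance requires no extra work.

The plan is as follows. Each vertex $i$ is joined to $N$ by a canonical path, and the lengths $W_i$ of these paths form exactly a random walk excursion. A law of large numbers shows that $d(i,N)\approx\kappa W_i$ for most $i$, where
$$\kappa=2\gamma/\sigma^2 .$$
The oscillations of $W$ bound those of $d(\cdot,N)$, so the approximation holds for all $i$. Finally, the distances to $N$ determine all distances, up to a constant times the largest face degree.

Several ideas come from earlier work. The Galton–Watson description of $\mathcal D_n$ is from [8]. The walk $W$ is, up to orientation, the Łukasiewicz path of the tree used to encode dissections in [13, 14]; see also [12]. Combining tightness with a law of large numbers at a typical vertex follows the treatment of looptrees in [9]. The reflection and the first moment bound in §5 are adapted from [1], and a reduction to distances from the root is used in [2]. The three values of our variable $\delta$ play the role of the three "positions" in [3].

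## 2. Two classical facts about random walks

Let $S$ be a random walk started at $0$, with i.i.d. steps in $\{-1,0,1,\dots\}$ of mean $0$ and variance $\beta^2\in(0,\infty)$. Let $T_x$ be the hitting time of $-x$. Below, $N\ge2$ ranges over the integers with $\mathbb P(T_1=N)>0$. No aperiodicity is assumed.

**(A)** *There is a constant $C$ such that $\mathbb P(T_x=N-1)\le Cx\,\mathbb P(T_1=N)$ for all $x\ge1$ and all $N$.*

Indeed, Kemperman's formula [11, §6.1] states that $\mathbb P(T_x=m)=\frac xm\mathbb P(S_m=-x)$. By the local limit theorem [4, §49], $\sup_y\mathbb P(S_m=y)=O(m^{-1/2})$, while $\sqrt N\,\mathbb P(S_N=-1)$ is bounded away from $0$ along our values of $N$.

**(B)** *Conditionally on $T_1=N$, the linearly interpolated process $(S_{Nt}/\sqrt N)_{0\le t\le1}$ converges in distribution in $C[0,1]$ to $\beta\mathbf e$.*

This is the conditioned version of Donsker's theorem (compare [6]). In this form it follows from the convergence of random walk bridges to the Brownian bridge [10], by shifting the bridges cyclically at their first minimum. The shift produces the walk conditioned on $T_1=N$ by the cycle lemma [11, §6.1], and produces $\mathbf e$ by Vervaat's theorem [15].

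## 3. A random walk that bounds the distances

### The tree of edges

We write edges as $\{a,b\}$ with $a<b$. If $b-a\ge2$, the edge $\{a,b\}$ bounds a unique face whose vertices are
$$a=v_0<v_1<\dots<v_k=b,\qquad k\ge2 .$$
Call the edges $\{v_0,v_1\},\dots,\{v_{k-1},v_k\}$ its *children*. The edges of the dissection then form a plane tree with root $\{0,N\}$ and leaves $\{i-1,i\}$, $1\le i\le N$.

Every plane tree with $N$ leaves and no node with exactly one child arises from exactly one dissection: a node whose subtree contains the leaves numbered $a+1,\dots,b$ gives the edge $\{a,b\}$. A Galton–Watson tree with offspring law $\mu$ equals this tree with probability $\mu_0^N\prod_F\mu_{\deg(F)-1}$. So the tree of $\mathcal D_n$ is a Galton–Watson tree conditioned to have $N$ leaves.

The vertices strictly between $v_{m-1}$ and $v_m$ form a *gap* of the face. Since edges do not cross, a path can enter or leave this gap only through $v_{m-1}$ or $v_m$.

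### The walk

Explore the tree depth first, as follows. Start with the list containing only the root edge. At each step, replace the first edge of the list by its children, or delete it if it is a leaf.

Let $P_0$ be the initial list, and let $P_i$ be the list just after the deletion of $\{i-1,i\}$. By induction, $P_i$ is a path from $i$ to $N$ in the dissection. Let $W_i$ be its length, so that $W_0=1$ and $W_N=0$.

In an unconditioned Galton–Watson tree, the successive numbers of children $\xi_1,\xi_2,\dots$ met by the exploration are i.i.d. with law $\mu$. From one deletion to the next, the length of the list therefore changes by independent copies of
$$X=\sum_{m=1}^{G}(\xi_m-1)\ \ge-1,\qquad G=\min\{m:\xi_m=0\}.$$
Since $\mathbb EG=1/\mu_0$, Wald's identities give $\mathbb EX=0$ and $\mathbb EX^2=\sigma^2/\mu_0$.

From now on, $S$ is the walk with step $X$. Starting the list with $x$ roots shows that the total number of leaves of $x$ independent Galton–Watson trees has the law of $T_x$. For $\mathcal D_n$, the sequence $(W_i)_{0\le i\le N}$ has the law of $(1+S_i)_{0\le i\le N}$ given $T_1=N$. By (B),
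$$\big(W_{Nt}/\sqrt N\big)_{0\le t\le1}\ \xrightarrow{(d)}\ \frac{\sigma}{\sqrt{\mu_0}}\,\mathbf e.\tag{2}$$

Put $\operatorname{osc}(x)=\max\{|W_i-W_j|:|i-j|\le x\}$, and write $Y_N=o_{\mathbb P}(a_N)$ if $Y_N/a_N\to0$ in probability. Tightness in $C[0,1]$ in (2) implies that, for any random $x_N\ge 0$,
$$x_N=o_{\mathbb P}(N)\quad\Longrightarrow\quad\operatorname{osc}(x_N)=o_{\mathbb P}(\sqrt N).\tag{3}$$

### Deterministic bounds

Let $H_i=d(i,N)$, and let $\Delta$ be the largest degree of an inner face.

**Lemma 1.** *In every dissection, $\Delta\le\operatorname{osc}(1)+3$, and for all $i\le j$,*
$$d(i,j)\le d_W(i,j)+2,\qquad |d(i,j)-d_H(i,j)|\le3\Delta .\tag{4}$$

*Proof.* Exploring a face of degree $k+1$ lengthens the list by $k-1$, and there is only one deletion between two consecutive paths. So some increment of $W$ is at least $k-2$. This gives the bound on $\Delta$.

Let $m=\min_{[i,j]}W$. If $m=0$, then $j=N$ and $d(i,j)\le W_i=d_W(i,j)$. Suppose $m\ge1$. Each path $P_{x+1}$ is obtained from $P_x$ by replacing only its first edge, so $P_i$ and $P_j$ share their last $m-1$ edges. Following both paths up to this common part gives
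$$d(i,j)\le(W_i-m+1)+(W_j-m+1)=d_W(i,j)+2 .$$

The last inequality is trivial if $j\le i+1$. Otherwise, take an edge $\{a,b\}$ with $a\le i<j\le b$ and $b-a$ minimal. Let $F=\{v_0,\dots,v_k\}$ be the vertex set of its face. By minimality, some vertex of $F$ lies strictly between $i$ and $j$. Thus $i$ and $j$ are not in the same gap, and every path from $i$ to $j$ meets $F$. So does every path from a vertex of $[i,j]$ to $N$.

Write $\rho(x)=d(x,F)$. If every path from $x$ to $y$ meets $F$, then $0\le d(x,y)-\rho(x)-\rho(y)\le\Delta$. Since $\rho$ vanishes somewhere on $[i,j]$, the four numbers
$$d(i,j),\qquad H_i,\qquad H_j,\qquad \min_{[i,j]}H$$
exceed, respectively,
$$\rho(i)+\rho(j),\qquad\rho(i)+\rho(N),\qquad\rho(j)+\rho(N),\qquad\rho(N)$$
by amounts in $[0,\Delta]$. The terms in $\rho$ cancel in $d(i,j)-d_H(i,j)$, which therefore lies in $[-2\Delta,3\Delta]$. ∎

## 4. Distances along a branch

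Consider an edge $\{a,b\}$ and its face $a=v_0<\dots<v_k=b$. A geodesic from $N$ to $v_m$ passes through $a$ or $b$. It never enters a gap, because the two ends of a gap are adjacent. So after its last visit to $\{a,b\}$ it follows the boundary of the face, and
$$H_{v_m}=\min(H_a+m,\ H_b+k-m),\qquad 0\le m\le k.\tag{5}$$

Attach to each edge $\{a,b\}$ the numbers
$$M=\min(H_a,H_b),\qquad\delta=H_b-H_a\in\{-1,0,1\}.$$
The root has $M=0$ and $\delta=-1$.

Take a child of $\{a,b\}$ with $\ell$ siblings on its left and $r$ on its right, and put $x=H_a+\ell$ and $y=H_b+r$. By (5), the values of $H$ at its endpoints are $\min(x,y+1)$ and $\min(x+1,y)$. Its numbers are therefore $M'=\min(x,y)$ and $\delta'=\operatorname{sgn}(y-x)$, where $\operatorname{sgn}0=0$. That is,
$$M'=M+\min(\ell,r)+\mathbf 1\{\delta(\ell-r)>0\},\qquad \delta'=\operatorname{sgn}(\delta+r-\ell).\tag{6}$$

The *address* of an edge at depth $h$ is the word $w=((\ell_1,r_1),\dots,(\ell_h,r_h))$, where $\ell_j$ and $r_j$ count the left and right siblings of its ancestor at depth $j$. The ancestor at depth $h$ is the edge itself. Put $L(w)=\sum_j\ell_j$ and $R(w)=\sum_jr_j$. Let $M(w)$ be the value obtained by iterating (6) along $w$, starting from $(M,\delta)=(0,-1)$.

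Let $w_i$ be the address of the leaf $\{i-1,i\}$. The list $P_i$ consists of the right siblings of this leaf and of its ancestors. Hence
$$W_i=R(w_i),\qquad |H_i-M(w_i)|\le1\qquad(1\le i\le N).\tag{7}$$

Now let $\omega_h$ be a random word with $h$ i.i.d. letters, each equal to $(\ell,r)$ with probability $\mu_{\ell+r+1}$, for $\ell,r\geq 0$. These probabilities sum to $\sum_kk\mu_k=1$.

**Lemma 2.** *As $h\to\infty$, $\ \big(M(\omega_h)-\kappa R(\omega_h)\big)/h\to0$ in probability.*

*Proof.* For a single random letter, grouping terms by $k=\ell+r+1$ gives
$$\mathbb E\,r=\sum_{k\ge0}\mu_k\frac{k(k-1)}2=\frac{\sigma^2}2,\qquad
\mathbb E\min(\ell,r)=\sum_{k\ge0}\mu_k\frac{(k-1)^2-\mathbf 1\{k\text{ even}\}}4=\frac{\sigma^2-\nu}4 .$$
The variable $\ell-r$ is symmetric, with $\mathbb P(\ell=r)=1-\nu$ and $\mathbb P(\ell-r=1)=\nu-\mu_0$.

Let $\delta_j$ be the value of $\delta$ after $j$ letters. By (6), $|\delta_j|$ is a two-state Markov chain started at $1$. It moves from $0$ to $1$ with probability $\nu$, and from $1$ to $0$ with probability $\nu-\mu_0$. The proportion of time it spends at $1$ thus tends to $\nu/(2\nu-\mu_0)$. This includes the case $\nu=\mu_0$, in which it stays at $1$.

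Given the first $j-1$ letters, the indicator in (6) at step $j$ has mean $\frac\nu2|\delta_{j-1}|$. The differences between these indicators and their conditional means are bounded and orthogonal, so their average tends to $0$ in $L^2$. Applying the law of large numbers to the remaining terms, we get, in probability,
$$\frac{R(\omega_h)}h\to\frac{\sigma^2}2,\qquad
\frac{M(\omega_h)}h\to\frac{\sigma^2-\nu}4+\frac\nu2\cdot\frac{\nu}{2\nu-\mu_0}=\gamma .$$
Since $\gamma=\kappa\sigma^2/2$, the lemma follows. ∎

## 5. Proof of the theorem

Fix $\varepsilon>0$. Call a word $w$ *bad* if $|M(w)-\kappa R(w)|>\varepsilon\sqrt N$. Let $B_N$ be the number of $i\in\{1,\dots,N\}$ for which $w_i$ is bad.

**Step 1: $B_N=o_{\mathbb P}(N)$.** Let $w$ be a word of length $h\ge1$ with $\mathbb P(\omega_h=w)>0$; only such words can occur as addresses of leaves. Put $K(w)=L(w)+R(w)$. Since $\mu_1=0$, we have $h\le K(w)$.

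An unconditioned Galton–Watson tree has a leaf with address $w$ with probability $\mu_0\,\mathbb P(\omega_h=w)$. Given this event, the $K(w)$ siblings along the branch carry independent Galton–Watson trees. Conditioning on $N$ leaves in total and using (A), we obtain
$$\mathbb P\big(w\in\{w_1,\dots,w_N\}\big)=\mu_0\,\mathbb P(\omega_h=w)\,\frac{\mathbb P(T_{K(w)}=N-1)}{\mathbb P(T_1=N)}\le C\,K(w)\,\mathbb P(\omega_h=w).$$

Fix $A>0$ and sum over the bad words with $K(w)\le A\sqrt N$. Their lengths satisfy $h\le A\sqrt N$, so $\varepsilon\sqrt N\ge\varepsilon h/A$. Distinct leaves have distinct addresses, and therefore
$$\mathbb E\,\#\{i:\ w_i\text{ bad},\ K(w_i)\le A\sqrt N\}\ \le\ CA\sqrt N\sum_{h\le A\sqrt N}\mathbb P\Big(|M(\omega_h)-\kappa R(\omega_h)|>\frac{\varepsilon h}A\Big).$$
The summand does not depend on $N$, and it tends to $0$ as $h\to\infty$ by Lemma 2. So the right side is $o(N)$.

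It remains to remove the restriction on $K$. The reflection $i\mapsto N-i$ preserves the law of $\mathcal D_n$ and exchanges $L$ and $R$. By (7),
$$\mathbb P\big(\max_iK(w_i)>A\sqrt N\big)\le2\,\mathbb P\big(\max_iW_i>A\sqrt N/2\big).$$
By (2), this tends to $0$ as $A\to\infty$, uniformly in $N$. Hence $B_N=o_{\mathbb P}(N)$.

**Step 2: from most vertices to all vertices.** With probability tending to one, $B_N<N$. On this event, for every $i\in\{0,\dots,N\}$ there is $j\in\{1,\dots,N\}$ such that $|i-j|\le B_N+1$ and $w_j$ is not bad. By the first inequality in (4),
$$|H_i-H_j|\le d(i,j)\le2\operatorname{osc}(B_N+1)+2 .$$
By (7), $|H_j-\kappa W_j|\le\varepsilon\sqrt N+1$. Therefore
$$\max_i|H_i-\kappa W_i|\le\varepsilon\sqrt N+3+(2+\kappa)\operatorname{osc}(B_N+1).$$
The last term is $o_{\mathbb P}(\sqrt N)$ by Step 1 and (3). Since $\varepsilon$ is arbitrary,
$$\max_i|H_i-\kappa W_i|=o_{\mathbb P}(\sqrt N).\tag{8}$$

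**Step 3: pairs of vertices.** By Lemma 1 and (3), $\Delta=o_{\mathbb P}(\sqrt N)$. The second inequality in (4), together with (8), gives
$$\max_{i,j}|d(i,j)-\kappa\,d_W(i,j)|\le3\Delta+4\max_i|H_i-\kappa W_i|=o_{\mathbb P}(\sqrt N).\tag{9}$$

By Skorokhod's representation theorem, we may assume that (2) holds almost surely, and then sample each dissection conditionally on its walk. Since $\kappa\sigma/\sqrt{\mu_0}=c(\mu)$ and $N/n\to1$, (9) yields (1).

Finally, match the vertex $\lfloor Nt\rfloor$ with the class of $t$ in $\mathcal T_{\mathbf e}$, for each $t\in[0,1]$. This is a correspondence between $n^{-1/2}\cdot\mathcal D_n$ and $c(\mu)\cdot\mathcal T_{\mathbf e}$, and its distortion is the supremum in (1). The Gromov–Hausdorff distance is at most half of this distortion, so it tends to $0$ in probability. ∎

**Remark (moments).** The paths $P_i$ show that $\operatorname{Diam}(\mathcal D_n)\le2\max_iW_i$. For any walk as in §2, the proof of [1, Theorem 1.1] gives constants $C',c'>0$ such that, for all $x\ge 0$,
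$$\mathbb P\big(\max_{i\le N}S_i\ge x\,\big|\,T_1=N\big)\le C'e^{-c'x^2/N}.$$
So every moment of $\operatorname{Diam}(\mathcal D_n)/\sqrt n$ is bounded. By uniform integrability,
$$\mathbb E\,\Phi(n^{-1/2}\cdot\mathcal D_n)\longrightarrow\mathbb E\,\Phi(c(\mu)\cdot\mathcal T_{\mathbf e})$$
for every Gromov–Hausdorff continuous $\Phi$ with $|\Phi|$ bounded by a polynomial in the diameter. Thus the moment convergence of [3, Proposition 11] also holds under finite variance.
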